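# A short proof of the main theorem on weak commutativity for pro-$p$ groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kochloukova and Mendonça proved that the pro-$p$ version of Sidki's weak commutativity construction preserves finite presentability, analyticity and several other properties, but not type $FP_3$. We prove their theorem in full, using only textbook facts. The positive statements come from two one-line identities and one induction on word length. The negative statement comes from an explicit 3-cocycle.

## 1. Introduction

We write $[a,b]=a^{-1}b^{-1}ab$ and $a^b=b^{-1}ab$. Let $G$ be a group and let $g\mapsto\bar g$ be an isomorphism onto a second copy $\bar G$. Sidki [S] defined
$$\mathfrak X(G)=\langle\, G,\bar G \mid [g,\bar g]=1 \text{ for all } g\in G\,\rangle .$$
For a pro-$p$ group $G$, the same presentation in the category of pro-$p$ groups defines $\mathfrak X_p(G)$. The main theorem of [KM], called Theorem B there, is the following.

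**Theorem.** *Let $G$ be a pro-$p$ group.*

1. *If $G$ is finite, then $\mathfrak X(G)\cong\mathfrak X_p(G)$.*
2. *Each of the following properties passes from $G$ to $\mathfrak X_p(G)$: soluble; finitely generated nilpotent; finitely presented; poly-procyclic; $p$-adic analytic.*
3. *If $G$ is free pro-$p$ on $d$ generators, with $2\le d<\infty$, then $\mathfrak X_p(G)$ is not of type $FP_3$.*

### Previous proofs

The proof of parts 1 and 2 in [KM] imports four theorems about abstract groups.

* **Finite $p$-groups.** Sidki [S] proved that $\mathfrak X$ preserves this class.
* **Nilpotency.** Gupta, Rocco and Sidki [GRS] treated finitely generated nilpotent groups by commutator calculus. Bridson and Kochloukova [BK2] later gave a shorter, homological proof.
* **Finite presentability.** Bridson and Kochloukova [BK1, §1] derived commutator identities from planar diagrams and used them to shorten the relators $[w,\bar w]$.
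* **Finite generation of $L=\langle g^{-1}\bar g: g\in G\rangle$ for finitely generated $G$.** This has two further proofs in [BK1, §2]. One uses Marshall Hall's theorem and an HNN decomposition. The other uses a fibre product and the work of Lima and Oliveira [LO] on $L/L'$.

For the analytic case, [KM] also uses a pro-$p$ fibre product theorem.

For part 3, [KM] embeds $\mathfrak X_p(G)$ in $G^3$ when $d=2$. This requires identifying a section $W_p/R_p$ with the Schur multiplier, and proving $R_p=1$ by Hall–Witt calculations. A theorem of Kochloukova and Short [KSh] on subdirect products then applies. The proof of the abstract analogue in [BK1, §4] uses spectral sequences and a similar theorem on subdirect products.

### What is new

The proof below uses none of these results. There are two main simplifications.

* The functions $g^{-1}\bar g$ and $\bar g g^{-1}$ satisfy *the same recursion*, which needs only the relations for shorter words. One induction therefore proves both finite presentability and the finite generation of $L$. Parts 1 and 2 follow quickly, and the four imported theorems are reproved along the way.
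* Part 3 follows by evaluating one cocycle on commuting triples. No embedding in $G^3$, Schur multiplier, spectral sequence or theorem on subdirect products is needed.

As a by-product, Section 5 lowers the bound $d+1$ of [BK1] on the length of the defining words to the optimal value $d$.

Several ideas are borrowed. Shortening a word by inverting inner subwords comes from [BK1]. The subgroups $L,D,W$ and the fact $[D,L]=1$ are Sidki's. The relation $(g-1)^2=0$ on $L/L'$ and the resulting nilpotent action appear in [LO, BK2]. Controlling $W$ through the central extension $L\to L/W$ follows [KSi, KM].

### Textbook facts used

**(F1)** A nilpotent group generated by finitely many elements of $p$-power order is a finite $p$-group [R, §5.2].

**(F2)** (P. Hall) If $N\trianglelefteq E$ and both $N$ and $E/N'$ are nilpotent, then $E$ is nilpotent [R, 5.2.10].

**(F3)** A pro-$p$ group is analytic if and only if it has finite rank. Finite rank passes to closed subgroups and to extensions, and it implies finite presentability [DDMS]. The poly-procyclic pro-$p$ groups are exactly the soluble ones of finite rank [W, 8.2.2].

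**(F4)** The kernel of an epimorphism from a finitely generated pro-$p$ group onto a finitely presented one is finitely generated as a closed normal subgroup [RZ, §7.8].

**(F5)** The continuous homology $H_*(X,\mathbb F_p)$ of a pro-$p$ group $X$ is computed by the completed bar complex $\mathbb F_p[[X^n]]$ [RZ, Ch. 6].

## 2. Two identities and an induction

Fix two homomorphisms from an abstract group $\Gamma$ to a group $E$. Denote the two images of $g\in\Gamma$ by $g$ and $\bar g$. Put
$$\lambda(g)=g^{-1}\bar g,\qquad \mu(g)=\bar g\,g^{-1}.$$
Call $g$ *good* if $[g,\bar g]=1$, that is, if $\lambda(g)=\mu(g)$. If $g$ is good, then every power $g^i$ is good and $\lambda(g^i)=\lambda(g)^i$.

By definition, $\lambda(gc)=c^{-1}\lambda(g)\bar c$ and $\mu(ag)=\bar a\,\mu(g)a^{-1}$. Applying these two rules in the two possible orders gives
$$\lambda(agc)=c^{-1}\bar a\;\lambda(g)\;a^{-1}\bar c\qquad\text{if $g$ and $ag$ are good,}\tag{1}$$
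$$\mu(agc)=\bar a\,c^{-1}\;\lambda(g)\;\bar c\,a^{-1}\qquad\text{if $g$ and $gc$ are good.}\tag{2}$$

**Lemma 1.** *If $a$, $b$, $c$, $ab^{\pm1}$ and $b^{\pm1}c$ are all good, then both $f=\lambda$ and $f=\mu$ satisfy*
$$f(abc)=f(ac)\,f(ab^{-1}c)^{-1}f(ac).\tag{3}$$

*Proof.* By (1) or (2), we have $f(ab^ic)=r\,\lambda(b)^i\,s$ for $i=-1,0,1$, with $r,s$ independent of $i$. Substitute this into (3). ∎

**Proposition 2.** *Let $\Gamma=\langle x_1,\dots,x_d\rangle$. Suppose that all words of length at most $d+1$ in the letters $x_i^{\pm1}$ are good. Let $H\le E$ be generated by the finitely many values of $\lambda$ on these words. Then every word $w$ satisfies*
$$\lambda(w)=\mu(w)\in H.\tag{$*$}$$

*Proof.* Words need not be reduced. Let $w$ have length $n\ge d+2$, and assume $(*)$ for all shorter words.

Suppose $abc$ is a word of length $n$ with $a,b,c$ nonempty. Then $ac$ and all the words in the hypothesis of Lemma 1 have length less than $n$. By (3), property $(*)$ for $ab^{-1}c$ implies $(*)$ for $abc$. So in proving $(*)$ we may invert any subword that contains neither the first nor the last letter.

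Two of the first $n-1$ letters of $w$ involve the same generator. Thus $w=u\,x\,v\,y\,c$, where $x$ and $y=x^{\pm1}$ are letters and $c$ is nonempty. Inverting $y$ if necessary, we may assume $y=x$. Inverting $vx$ now gives $uxx^{-1}v^{-1}c$. This represents the same element as the shorter word $uv^{-1}c$, so it satisfies $(*)$. ∎

## 3. Proof of parts 1 and 2

Let $X$ be either $\mathfrak X(G)$ for an abstract group $G$, or $\mathfrak X_p(G)$ for a pro-$p$ group $G$. In the second case, subgroups are closed and generation is topological. Every element of $G$ is good in $X$, so (1)–(3) hold without restriction.

Define a homomorphism $\pi=(\pi_1,\pi_2,\pi_3):X\to G^3$ by
$$\pi(g)=(g,1,g),\qquad \pi(\bar g)=(1,g,g),$$
and put
$$L=\ker\pi_3,\qquad D=\ker\pi_1\cap\ker\pi_2,\qquad W=L\cap D.$$
Then $X=L\rtimes G$. Also, $D$ is the normal closure of the commutators $[g,\bar h]$, since killing these turns $X$ into $G\times\bar G$.

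**Lemma 3.** (a) *$L$ is generated by $\lambda(G)$, and it is finitely generated if $G$ is.* (b) *$[D,L]=1$.*

*Proof.* (a) The rule $\lambda(ag)=g^{-1}\lambda(a)\bar g$ can be written as
$$\lambda(a)^g=\lambda(ag)\lambda(g)^{-1}.\tag{4}$$
So $G$ normalizes the subgroup $K\le L$ generated by $\lambda(G)$. The subgroup $KG$ contains every $\bar g=g\lambda(g)$. Hence $KG=X$, and so $K=L$.

If $G$ has a finite generating set, let $\Gamma$ be the abstract subgroup generated by that set. By Proposition 2, $\lambda(\Gamma)$ lies in a finitely generated subgroup of $L$. So does $\lambda(G)$, by continuity in the pro-$p$ case.

(b) Equating (1) and (2) gives
$$[c^{-1},\bar a]\,\lambda(g)=\lambda(g)\,[\bar c^{-1},a].$$
Taking $g=1$ shows that the two commutators are equal. So $[c^{-1},\bar a]$ commutes with every $\lambda(g)$. The centralizer of $L$ is normal, and therefore contains $D$. ∎

We now have
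$$X/L\cong G,\qquad L/W\hookrightarrow G\times G,\qquad W\le Z(L).\tag{5}$$

**Finitely presented groups.** Let $G$ be a finitely presented pro-$p$ group with generators $x_1,\dots,x_d$. Let $E$ be the free pro-$p$ product of $G$ and $\bar G$ modulo the relations $[w,\bar w]=1$ for the words $w$ of length at most $d+1$. Then $E$ is finitely presented. The elements of $G$ that are good in $E$ form a closed set, and this set is dense by Proposition 2. Hence $E=\mathfrak X_p(G)$.

**Soluble groups.** This case is immediate from (5).

**Finite groups (part 1).** Let $G$ be a finite $p$-group and take $X=\mathfrak X(G)$. By (5), $L$ is nilpotent. Its finitely many generators $\lambda(g)$ have $p$-power order, because $\lambda(g)^i=\lambda(g^i)$. By (F1), $L$ is a finite $p$-group, and so is $\mathfrak X(G)$. The universal properties of the two presentations now give mutually inverse homomorphisms between $\mathfrak X(G)$ and $\mathfrak X_p(G)$.

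**Analytic and poly-procyclic groups.** Let $G$ have finite rank and take $X=\mathfrak X_p(G)$. By (5) and (F3), $L/W$ has finite rank and is therefore finitely presented. Since $L$ is finitely generated, (F4) shows that $W$ is finitely generated as a normal subgroup of $L$. But $W$ is central in $L$, so it is a finitely generated abelian pro-$p$ group.

Thus $W$, $L/W$ and $X/L$ have finite rank, and so does $X$. By (F3), this and the soluble case give the poly-procyclic case.

**Finitely generated nilpotent groups.** Let $\Gamma=\langle x_1,\dots,x_d\rangle$ be a dense abstract subgroup of $G$. The natural map $\mathfrak X(\Gamma)\to\mathfrak X_p(G)$ has dense image, so it suffices to show that $X=\mathfrak X(\Gamma)$ is nilpotent. Its subgroup $L$ is nilpotent by (5).

Write $A=L/L'$ additively, as a right $\Gamma$-module. By (4), and then (3) with $c=1$, we have in $A$
$$\lambda(a)\cdot(g+g^{-1})=\lambda(ag)+\lambda(ag^{-1})=2\lambda(a).$$
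So $g+g^{-1}=2$ in $\operatorname{End}(A)$ for every $g\in\Gamma$.

Put $\xi_i=x_i-1\in\operatorname{End}(A)$. Taking $g=x_i$ gives $x_i^{-1}=1-\xi_i$, and hence $\xi_i^2=0$. Taking $g=x_ix_j$ then gives $\xi_i\xi_j=-\xi_j\xi_i$. Therefore every product of $d+1$ of the $\xi_i$ is zero.

Each $g-1$ is a polynomial in the $\xi_i$ without constant term. So $A$ lies in the $(d+1)$-st term of the upper central series of $X/L'=A\rtimes\Gamma$. Since $\Gamma$ is nilpotent, so is $X/L'$. By (F2), $X$ is nilpotent.

This proves parts 1 and 2. ∎

## 4. Proof of part 3

Let $G$ be free pro-$p$ with basis $x,y,\dots$, and let $X=\mathfrak X_p(G)$. If $X$ were of type $FP_3$, then $H_3(X,\mathbb F_p)$ would be finite. We construct a homomorphism on $H_3(X,\mathbb F_p)$ with infinite image.

**The cocycle.** Let $\Lambda=\mathbb F_p[[t]]$ and $T=1+t$. The matrices $\left(\begin{smallmatrix}s&m\\0&1\end{smallmatrix}\right)$ with $s\in1+t\Lambda$ and $m\in\Lambda$ form a pro-$p$ group. Define homomorphisms $\theta_+,\theta_-$ from $G$ to this group by
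$$\theta_\pm(x)=\begin{pmatrix}T^{\pm1}&0\\0&1\end{pmatrix},\qquad \theta_\pm(y)=\begin{pmatrix}1&1\\0&1\end{pmatrix},$$
sending the other basis elements to the identity. Then
$$\theta_\pm([x^n,y])=\begin{pmatrix}1&1-T^{\mp n}\\0&1\end{pmatrix}.\tag{6}$$

Write the representations $\theta_+\pi_1$, $\theta_+\pi_2$, $\theta_-\pi_3$ of $X$ as $\left(\begin{smallmatrix}s_i&m_i\\0&1\end{smallmatrix}\right)$ for $i=1,2,3$ respectively. Each $s_i$ is a character, and
$$m_i(gh)=m_i(g)+s_i(g)m_i(h).$$
So $m_i$ is a continuous 1-cocycle with values in $\Lambda$, on which $X$ acts through $s_i$.

Checking on the generators of $X$ gives $s_1s_2s_3=1$. Hence the cup product
$$\omega(g,h,k)=m_1(g)\cdot s_2(g)m_2(h)\cdot s_3(gh)m_3(k)$$
is a continuous 3-cocycle for the *trivial* action of $X$ on $\Lambda$. It extends to a continuous linear map $\mathbb F_p[[X^3]]\to\Lambda$ that vanishes on boundaries. By (F5), it induces a homomorphism $H_3(X,\mathbb F_p)\to\Lambda$.

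**The cycles.** Put $z=[x,y]$ and $e=[x,\bar y]\in D$. For $n\ge1$, let
$$u_1=e^{-1}z,\qquad u_2=e^{-1}\bar z,\qquad u_3=[x^n,\bar y].$$
Then
$$\pi(u_1)=(z,1,1),\qquad \pi(u_2)=(1,z,1),\qquad \pi(u_3)=(1,1,[x^n,y]).\tag{7}$$

These three elements commute pairwise. Indeed, $u_3\in D$ commutes with $u_1,u_2\in L$ by Lemma 3(b). The element $\lambda(z)$ commutes with $z$ because $z$ is good, and with $e$ by Lemma 3(b). So $u_2=u_1\lambda(z)$ commutes with $u_1$.

Therefore the usual torus chain
$$\tau_n=\sum_{\sigma\in S_3}\operatorname{sgn}(\sigma)\,[u_{\sigma(1)}|u_{\sigma(2)}|u_{\sigma(3)}]$$
is a cycle in the bar complex.

**The evaluation.** By (6) and (7), we have $s_i(u_j)=1$ for all $i,j$, and $m_i(u_j)=0$ for $i\ne j$. So only the identity permutation contributes, and
$$\omega(\tau_n)=m_1(u_1)\,m_2(u_2)\,m_3(u_3)=(1-T^{-1})^2(1-T^n).$$
These values are distinct for distinct $n$, since $\Lambda$ is a domain and $T^n$ is a polynomial of degree $n$. Hence $H_3(X,\mathbb F_p)$ is infinite. This completes the proof of the Theorem. ∎

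## 5. A by-product: the optimal word length

This section is not needed for the Theorem.

**Proposition 4.** *Let $F$ be the abstract free group on $x_1,\dots,x_d$, with $d\ge2$. The relations $[w,\bar w]=1$ for words of length at most $d$ define $\mathfrak X(F)$. Those for words of length at most $d-1$ do not.*

*Proof.* Suppose all words of length at most $d$ are good. By Proposition 2, it suffices to show that each word $w$ of length $d+1$ is good.

If a generator is repeated among the first $d$ letters of $w$, the inversion argument of Proposition 2 shows that $w$ is good. Its mirror image handles a repetition among the last $d$ letters. Otherwise $w=xvy$, with letters $x$ and $y=x^{\pm1}$. Then (1) and (2) give $\lambda(w)=\mu(w)$, because $x$ commutes with $\bar x$.

For the second statement, let $V$ be the $\mathbb F_2$-space with basis consisting of a vector $q$ and vectors $e_S$ for $S\subsetneq\{1,\dots,d\}$. Define operators $N_i$ by
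$$e_SN_i=e_{S\cup\{i\}}\quad(i\notin S,\ |S|<d-1),\qquad e_{\{2,\dots,d\}}N_1=q,$$
with all other values on basis vectors equal to zero. Since $N_i^2=0$, we can let $x_i$ act on $V$ as $1+N_i$. In $E=V\rtimes F$, let $\bar g$ be the conjugate of $g$ by $e_\emptyset$. Then $g$ is good exactly when $e_\emptyset(g-1)^2=0$, that is, when $g^2$ fixes $e_\emptyset$.

A word of length less than $d$ omits some $x_j$. The other generators act as commuting involutions on the span of the $e_S$ with $j\notin S$, so the word is good.

For $g=x_1\cdots x_d$, however, the coefficient of $q$ in $e_\emptyset g^2$ is $1$. The only contribution takes $N_2\cdots N_d$ from the first factor $g$ and $N_1$ from the second. So $g$ is not good. ∎
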